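\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IQbar}{\overline{\mathbb{Q}}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}

\title{A Short Proof of Effective Andr\'e--Oort for Linear Subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G18 (primary), 11G15, 11G50, 11R29}

\begin{document}

\begin{abstract}
We give a short proof of the effective Andr\'e--Oort theorem of Bilu and K\"uhne for linear subvarieties of $Y(1)^n$. It consists in finding one Galois conjugate of a special point in which one singular modulus outweighs all the others. The proof uses neither induction nor the Siegel--Tatuzawa theorem, and it gives a bound polynomial in $n$.
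\end{abstract}

\maketitle

\section{Introduction}

In \cite{BK}, Bilu and K\"uhne bounded explicitly the discriminants of the isolated special points on a linear subvariety of $Y(1)^n$, $n\geq 2$. Here $Y(1)^n$ is identified with $\IA^n$ by the $j$-invariant, and linear means affine linear. The finiteness of these points is due to Pila \cite{Pila}, and effective results for curves go back to \cite{BMZ,Kuehne12}. In this article we give a simpler proof of the theorem of Bilu and K\"uhne.

The original proof treats a linear equation in singular moduli in four steps. Discriminants are eliminated one at a time by subtracting Galois conjugates of the equation, which may double its length each time, and a parallel statement on the fields generated by linear combinations has to be carried along. Distinct CM-fields are then separated by K\"uhne's theorem on intersections of several ring class fields \cite{Kuehne21} and by the Siegel--Tatuzawa theorem \cite{Tatuzawa}. Fowler \cite{Fowler26} follows the same steps for sums of powers, and goes on to deduce a bound independent of the height. Binyamini \cite{Binyamini} found another proof, without explicit constants, which rests on effective versions of the Pila--Wilkie theorem and of Duke's equidistribution theorem, and again on \cite{Tatuzawa}. The recent exclusion of Landau--Siegel zeros \cite{OpenAI}, combined with effective point counting, makes Pila's method effective in general (see \cite{PilaSurvey}). We use none of these results.

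The height $H(L)$ in the following statement is that of \cite{BK}. We recall it in Section~\ref{subsection::heights}.

\begin{theorem}\label{theorem::main}
Let $n\geq 2$, let $N$ be a number field of degree $d$, and let $L\subseteq Y(1)^n_N$ be a linear subvariety. Let $P\in L(\IQbar)$ be a special point that lies on no positive-dimensional special subvariety contained in $L$. If $\Delta_1,\dots,\Delta_n$ are the discriminants of its coordinates, then $X=\max_i|\Delta_i|^{1/2}$ satisfies
\begin{equation}\label{equation::new}
X\leq\max\left\{3n^2d\log\left(n^2H(L)\right),\ 10^{26}(n-1)^7\right\}.
\end{equation}
In particular,
\begin{equation}\label{equation::old}
X\leq c_1\log H(L)+c_2,
\end{equation}
where $c_1=480n^264^nd^3$ and $c_2=(1.4\cdot10^{11})(2.1\cdot10^4)^n(n+1)^{4n+6}d^4$.
\end{theorem}

For normal $N$, inequality (\ref{equation::old}) is the main theorem of \cite{BK}.

Our proof never transforms the linear equation. Instead, Lemma~\ref{lemma::main} in Section~\ref{section::conjugates} shows that \textit{any} set of at most $n$ singular moduli with $X$ large has a conjugate over $\IQ$ in which one element exceeds all the others by a factor $e^{X/(3n^2)}$. This conjugate is found by counting, so that only two singular moduli are ever compared at a time. Moreover, only discriminants of nearly equal size have to be compared. For this reason an elementary inequality can replace the Siegel--Tatuzawa theorem. In Section~\ref{section::proof}, Theorem~\ref{theorem::main} follows by the triangle inequality.

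Several ingredients are borrowed. Conjugating a singular modulus towards the cusp is the basic device of \cite{Andre,BMZ,Kuehne12}. Conjugates in which prescribed singular moduli stay away from the cusp are used for three variables in \cite{BGT}, and for a single discriminant in \cite{Fowler24}. Lemma~\ref{lemma::distinct} is a form of the dihedral argument of Andr\'e \cite{Andre} and Edixhoven \cite{Edixhoven}; see also \cite[Section 2.3]{Binyamini}, where a similar bound is derived from a result of Cohn. Lemma~\ref{lemma::same} combines \cite[Proposition 3.1]{ABP} with the observation, made in Step~3 of \cite{BK}, that close conductors have a small common divisor. Lemma~\ref{lemma::landau} is an explicit version of an argument of Landau \cite{Landau}. All three lemmas are proved below from classical facts.

\textbf{Notations and conventions.} We regard $\IQbar$ as a subfield of $\IC$. A discriminant is a negative integer $\Delta\equiv0,1\pmod 4$, not necessarily fundamental. We write $\Pic(\Delta)$ for the class group of the quadratic order of discriminant $\Delta$, and $h(\Delta)$ for its cardinality.

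\section{Preliminaries}

\subsection{Heights}\label{subsection::heights}

Let $H$ denote the absolute multiplicative Weil height of an algebraic number or of a projective point, formed with the maximum norm at every place \cite[Section 1.5]{BG}. We have $H\geq1$, and Liouville's inequality states that
\begin{equation}\label{equation::liouville}
|\sigma\alpha|\leq H(\alpha)^{[N:\IQ]}\qquad\text{for }\alpha\in N,\ \sigma\in\Gal(\IQbar/\IQ).
\end{equation}

For a non-empty linear subvariety $L\subseteq\IA^n_N$, let $V\subseteq\IQbar^{n+1}$ be the span of $\{1\}\times L(\IQbar)$. Choose a basis of $V$ in $N^{n+1}$ and let $p_L$ be its exterior product, so that
\begin{equation}\label{equation::pluecker}
V=\{z\in\IQbar^{n+1} \mid z\wedge p_L=0\}.
\end{equation}
By definition, $H(L)$ is the projective height of $p_L$ formed with the Euclidean norm at the infinite places. We only need that $H(p_L)\leq H(L)$.

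\subsection{Singular moduli}

A point of $Y(1)^n$ is special if its coordinates are singular moduli. For a singular modulus $x$ of discriminant $\Delta_x$, we call $\IQ(\sqrt{\Delta_x})$ its CM-field, and we set
\begin{equation*}
r(x)=|\Delta_x|^{1/2}.
\end{equation*}
The singular moduli of discriminant $\Delta$ are the numbers $j((-b+\sqrt{\Delta})/(2a))$, where $(a,b,c)$ runs through the reduced primitive positive definite forms of discriminant $\Delta$. They form a single Galois orbit over $\IQ$ \cite[Proposition 13.2]{Cox}. We write $a(x)$ for the first coefficient of the form belonging to $x$. Each discriminant has exactly one singular modulus with $a(x)=1$, which is called \textit{dominant}.

On the standard fundamental domain, $|j(\tau)|$ differs from $e^{2\pi\operatorname{Im}\tau}$ by at most $2079$ \cite[Lemma 1]{BMZ}. Hence
\begin{equation}\label{equation::size}
\left||x|-e^{\pi r(x)/a(x)}\right|\leq2079.
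\end{equation}

\subsection{Ring class fields}

Let $K$ be an imaginary quadratic field of discriminant $D$, and let $K[f]$ be the ring class field of the order $\cO_f=\IZ+f\cO_K$. We use the following standard facts; see \cite[Section 9.A, Theorem 11.1 and Corollary 7.28]{Cox}.
\begin{enumerate}
\item[(R1)] If $\Delta_x=f^2D$, then $K(x)=K[f]$. This field is Galois over $\IQ$, and $\Gal(K[f]/K)\cong\Pic(f^2D)$. Every automorphism of $K[f]$ that is non-trivial on $K$ has order $2$.
\item[(R2)] Every element of $\Gal(K[f]/K)$ is the Artin symbol of an ideal of $\cO_K$ prime to $f$. Such an ideal has trivial symbol if and only if it has a generator in $\cO_f$.
\item[(R3)] For every integer $t\geq1$ we have $K[f]\subseteq K[tf]$. If $f^2D<-4$, then
\begin{equation*}
[K[tf]:K[f]]=t\prod_{p\mid t}\left(1-\genfrac(){}{}{f^2D}{p}\frac1p\right)\geq\varphi(t).
\end{equation*}
\end{enumerate}

In the next two lemmas, $x$ and $y$ are singular moduli and $m=[\IQ(x,y):\IQ(x)]$.

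\begin{lemma}\label{lemma::distinct}
If $x$ and $y$ have distinct CM-fields, then $h(\Delta_y)\leq2m\cdot\#\Pic(\Delta_y)[2]$.
\end{lemma}

\begin{proof}
Let $K$ and $K'$ be the CM-fields of $x$ and $y$. Exactly half of the elements $\sigma$ of the group $\Gal(K(x)K'(y)/K')$ are non-trivial on $K$. For these, $\sigma^2$ fixes $x$ by (R1). The group surjects onto $\Gal(K'(y)/K')\cong\Pic(\Delta_y)$, so these $\sigma$ have at least $h(\Delta_y)/2$ distinct restrictions to $K'(y)$. Their squares therefore have at least $h(\Delta_y)/(2\,\#\Pic(\Delta_y)[2])$ distinct restrictions. This gives as many distinct conjugates $\sigma^2y$ of $y$ over $\IQ(x)$.
\end{proof}

\begin{lemma}\label{lemma::same}
If $x$ and $y$ have the same CM-field, $\Delta_x\neq\Delta_y$ and $\Delta_x<-4$, then
\begin{equation*}
r(y)\leq9m^2\,|r(x)-r(y)|.
\end{equation*}
\end{lemma}

\begin{proof}
Let $K$ be the CM-field. Write $\Delta_x=f^2D$, $\Delta_y=g^2D$ and $l=\lcm(f,g)=tf$.

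We first show that $A=\Gal(K[l]/K[f]K[g])$ has at most $3$ elements. Represent each $\rho\in A$ as the Artin symbol of an ideal $\mathfrak a\subseteq\cO_K$ prime to $l$. By (R2), $\mathfrak a$ has a generator $\alpha\in\cO_f$ and a generator $\beta\in\cO_g$. Attach to $\rho$ the class of $\beta/\alpha$ in $\cO_K^\times/\{\pm1\}$, a group of order at most $3$. If $\rho$ and $\rho'$ receive the same class, then
\begin{equation*}
\alpha\overline{\alpha'}=\pm\beta\overline{\beta'}\in\cO_f\cap\cO_g=\cO_l.
\end{equation*}
So $\mathfrak a\overline{\mathfrak a'}$ has trivial symbol on $K[l]$. The same holds for $\mathfrak a'\overline{\mathfrak a'}$, which is generated by a rational integer. Hence $\rho=\rho'$, and $\#A\leq3$.

Now (R1) and (R3) give $m\geq[K(x,y):K(x)]\geq\varphi(t)/3$. Since $\varphi(t)\geq\sqrt t$ for $t>6$, it follows that $t\leq9m^2$. On the other hand,
\begin{equation*}
t=\frac{g}{\gcd(f,g)}\geq\frac{g}{|f-g|}=\frac{r(y)}{|r(x)-r(y)|}.\qedhere
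\end{equation*}
\end{proof}

\subsection{Class numbers of comparable discriminants}

The Kronecker symbol $\chi_\Delta=(\Delta/\cdot)$ is a non-principal real character modulo $|\Delta|$. For every discriminant $\Delta<-4$, Dirichlet's class number formula reads
\begin{equation}\label{equation::dirichlet}
L(1,\chi_\Delta)=\pi h(\Delta)|\Delta|^{-1/2}
\end{equation}
(see \cite[Chapter 6]{Davenport}, and \cite[Theorem 7.24]{Cox} for the passage to non-fundamental $\Delta$).

\begin{lemma}\label{lemma::landau}
Let $k\geq1$ and $X\geq10^{26}k^7$. Then all discriminants $\Delta$ with
\begin{equation}\label{equation::exceptional}
X/2\leq|\Delta|^{1/2}\leq X\qquad\text{and}\qquad h(\Delta)\leq78kX^{1/3}
\end{equation}
give the same field $\IQ(\sqrt\Delta)$.
\end{lemma}

\begin{proof}
Suppose that $\Delta$ and $\Delta'$ satisfy (\ref{equation::exceptional}) and give distinct fields. Then $\chi=\chi_\Delta$, $\chi'=\chi_{\Delta'}$ and $\chi\chi'$ are non-principal. Let $\psi$ be one of these characters and $q$ its modulus, so that $3\leq q\leq X^4$, and let $s\geq1$. The sum of $\psi$ over any interval has absolute value at most $q$. By partial summation, the terms beyond the $q$-th therefore contribute at most $1$ to $|L(s,\psi)|$ and at most $\log q$ to $|L'(s,\psi)|$. Estimating the first $q$ terms trivially, we get
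\begin{equation*}
|L(s,\psi)|\leq\lambda\quad\text{and}\quad|L'(s,\psi)|\leq\lambda^2,\qquad\text{where }\lambda=2+4\log X.
\end{equation*}

Write $X=10^{26}u^{21}$ with $u\geq1$. Then $k\leq u^3$, $\lambda\leq242u$ and $X^{1/3}\geq4\cdot10^8u^7\geq\lambda^2$. Now fix $s=1+1/X$, so that $\zeta(s)\leq1+X\leq2X$. By (\ref{equation::dirichlet}), (\ref{equation::exceptional}) and the mean value theorem, both $|L(s,\chi)|$ and $|L(s,\chi')|$ are at most
\begin{equation*}
\frac{156\pi kX^{1/3}+\lambda^2}{X}\leq500kX^{-2/3}.
\end{equation*}
The logarithm of $\zeta(s)L(s,\chi)L(s,\chi')L(s,\chi\chi')$ is the sum, over all prime powers $p^\nu$, of the non-negative terms $(1+\chi(p^\nu))(1+\chi'(p^\nu))/(\nu p^{\nu s})$. This product is thus at least $1$, and we reach the contradiction
\begin{equation*}
1\leq2X\left(500kX^{-2/3}\right)^2\lambda=\frac{5\cdot10^5\,k^2\lambda}{X^{1/3}}\leq\frac{5\cdot10^5\cdot242}{4\cdot10^8}<1.\qedhere
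\end{equation*}
\end{proof}

\subsection{Genus numbers}

Let $\omega(\Delta)$ be the number of primes dividing $\Delta$. Gauss's count of the classes of order at most $2$ \cite[Proposition 3.11]{Cox} gives the first inequality in
\begin{equation}\label{equation::genus}
\#\Pic(\Delta)[2]\leq2^{\omega(\Delta)}\leq|\Delta|^{1/6}\prod_{p<64}\frac{2}{p^{1/6}}\leq39|\Delta|^{1/6}.
\end{equation}
The last one holds because there are $18$ primes below $64$, and their product exceeds $10^{23}$.

\section{Conjugates of Distinct Singular Moduli}\label{section::conjugates}

The following lemma is the main step of the proof. No equation appears in it.

\begin{lemma}\label{lemma::main}
Let $n\geq2$, let $S$ be a non-empty set of at most $n$ singular moduli, and assume that $X=\max_{y\in S}r(y)$ is at least $10^{26}(n-1)^7$. Then there are $x\in S$ and $\sigma\in\Gal(\IQbar/\IQ)$ such that
\begin{equation*}
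|\sigma x|\geq e^{X/(3n^2)}\,|\sigma y|\qquad\text{for all }y\in\{1\}\cup(S\setminus\{x\}).
\end{equation*}
\end{lemma}

\begin{proof}
Put $k=n-1$ and $\eta=X/(9n^2)$, and note that $10\leq\eta\leq X/4$. Call an element of $S$ \textit{exceptional} if its discriminant satisfies (\ref{equation::exceptional}). If there is an exceptional $x\in S$ with $r(x)>X-\eta$, choose one. Otherwise, choose $x\in S$ with $r(x)=X$. Call $y\in S$ a \textit{rival} if $\Delta_y\neq\Delta_x$ and $r(y)>r(x)-\eta$. Every rival satisfies
\begin{equation*}
|r(x)-r(y)|<\eta\qquad\text{and}\qquad r(y)>X-2\eta\geq X/2.
\end{equation*}

\textit{Step 1. Every rival $y$ has degree at least $n$ over $\IQ(x)$.} Suppose that its degree is at most $k$. If $x$ and $y$ have the same CM-field, then Lemma~\ref{lemma::same} gives $(9n^2-2)\eta<r(y)\leq9k^2\eta$, which is false. If their CM-fields are distinct, then $y$ is exceptional by Lemma~\ref{lemma::distinct} and (\ref{equation::genus}). By Lemma~\ref{lemma::landau}, $x$ is then not exceptional, so it was chosen by the second rule and $r(x)=X$. But then $r(y)>X-\eta$, and the first rule would have applied.

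\textit{Step 2. Choice of $\sigma$.} Let $F$ be a finite Galois extension of $\IQ$ containing $S$. The $\sigma\in\Gal(F/\IQ)$ for which $\sigma x$ is dominant form a coset $\Sigma$ of $\Gal(F/\IQ(x))$. For a rival $y$, the set of $\sigma\in\Sigma$ for which $\sigma y$ is also dominant is empty or a coset of $\Gal(F/\IQ(x,y))$. By Step~1, it has at most $\#\Sigma/n$ elements. As there are at most $n-1$ rivals, some $\sigma\in\Sigma$ makes no rival dominant. We extend it to $\IQbar$.

\textit{Step 3. The estimate.} Let $y\in S\setminus\{x\}$. We claim that
\begin{equation*}
r(y)/a(\sigma y)\leq r(x)-\eta.
\end{equation*}
This is clear if $r(y)\leq r(x)-\eta$. Otherwise, $y$ is a rival or $\Delta_y=\Delta_x$. In both cases $\sigma y$ is not dominant; in the second, this is because $\sigma x$ is the only dominant singular modulus of its discriminant. Hence $r(y)/a(\sigma y)\leq X/2\leq r(x)-\eta$, as claimed.

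Since $e^{\pi(r(x)-\eta)}\geq e^{\pi X/2}\geq2\cdot2079$, the estimate (\ref{equation::size}) yields
\begin{equation*}
|\sigma x|\geq\tfrac12e^{\pi r(x)}\qquad\text{and}\qquad|\sigma y|\leq2e^{\pi(r(x)-\eta)}.
\end{equation*}
The second inequality also holds for $y=1$. Finally, $\frac14e^{\pi\eta}\geq e^{3\eta}=e^{X/(3n^2)}$ because $\eta\geq10$.
\end{proof}

\section{Proof of Theorem \ref{theorem::main}}\label{section::proof}

Write $P=(x_1,\dots,x_n)$ and set $x_0=1$. To prove (\ref{equation::new}), we may assume that $X\geq10^{26}(n-1)^7$. Apply Lemma~\ref{lemma::main} to $S=\{x_1,\dots,x_n\}$ to obtain $x$ and $\sigma$. Let $I=\{i\geq1\mid x_i=x\}$, let $J=\{0,\dots,n\}\setminus I$, and let $v\in\{0,1\}^{n+1}$ be the indicator vector of $I$. The line
\begin{equation*}
\{(z_1,\dots,z_n)\mid z_i=z_{i'}\text{ for }i,i'\in I,\ \ z_i=x_i\text{ for }i\notin I\}
\end{equation*}
is a special curve through $P$, so it is not contained in $L$. In the notation of Section~\ref{subsection::heights}, this means that $v\notin V$. By (\ref{equation::pluecker}), some coordinate of $z\wedge p_L$ is a linear form $b_0z_0+\dots+b_nz_n$ that vanishes at $(x_0,\dots,x_n)$ but not at $v$. Thus $b=\sum_{i\in I}b_i$ is non-zero, and
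\begin{equation}\label{equation::relation}
x=-\sum_{i\in J}\frac{b_i}{b}\,x_i.
\end{equation}

Each $b_i$ is zero or, up to sign, a coordinate of $p_L$, and $b$ is a sum of at most $n$ of them. Comparing place by place, we get $H(b_i/b)=H(b_i:b)\leq nH(p_L)\leq nH(L)$. Hence $|\sigma(b_i/b)|\leq(nH(L))^d$ by (\ref{equation::liouville}). We apply $\sigma$ to (\ref{equation::relation}) and divide by $\sigma x\neq0$. As $\#J\leq n$, Lemma~\ref{lemma::main} gives
\begin{equation*}
1\leq n\,(nH(L))^d\,e^{-X/(3n^2)}\leq\left(n^2H(L)\right)^de^{-X/(3n^2)}.
\end{equation*}
This proves (\ref{equation::new}).

To deduce (\ref{equation::old}), note that $3n^2d\leq c_1$ and $3n^2d\log(n^2)\leq c_2$. Since $n\geq2$ and $(n+1)^2\geq8(n-1)$, we also have
\begin{equation*}
c_2\geq6\cdot10^{19}(n+1)^{14}\geq6\cdot10^{19}\cdot8^7(n-1)^7\geq10^{26}(n-1)^7.
\end{equation*}
As $\log H(L)\geq0$, both entries of the maximum in (\ref{equation::new}) are at most $c_1\log H(L)+c_2$. \qed

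\medskip

Inequality (\ref{equation::old}) also holds for $n=1$. There $L$ is a single singular modulus $x\in N$, and (\ref{equation::liouville}) and (\ref{equation::size}), applied to its dominant conjugate, give $e^{\pi X}\leq H(L)^d+2079$. Hence $X\leq d\log H(L)+3$.

\end{document}
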